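\documentclass[11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\cP}{\mathcal P}
\newcommand{\cA}{\mathcal A}
\newcommand{\cR}{\mathcal R}
\newcommand{\cE}{\mathcal E}
\newcommand{\eps}{\varepsilon}
\newcommand{\oh}{\overline h}
\newcommand{\uh}{\underline h}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\Ent}{Ent}

\title{Exact Asymptotics of the Entropy Numbers of\\ Sobolev Embeddings and Diagonal Operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The entropy numbers of the classical smoothness classes are, with few exceptions, known only up to constant factors. We prove that the rescaled entropy numbers of Sobolev and H\"older classes in $L_q(\Omega)$ converge, for all $1\le p,q\le\infty$ and every smoothness for which the embedding is compact. The limit depends on the Lipschitz domain $\Omega$ only through its volume. This settles the existence of strong asymptotics, a question going back to Kolmogorov and Tikhomirov. For diagonal operators from $\ell_p$ to $\ell_q$ with regularly varying diagonal we also identify the limit, by means of a one-dimensional variational problem, and we evaluate it in several new cases.
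\end{abstract}

\section{Introduction and Main Results}

The entropy numbers of a set describe how accurately its elements can be stored with a given number of bits. They appear in approximation theory \cite{KT,BS}, in operator and spectral theory \cite{CS,ET}, and in information theory and probability \cite{Do,LP}. Their \emph{order} of decay has been known for a long time for isotropic smoothness classes, and very recently the main open cases for mixed smoothness were solved as well \cite{BNU,MT}. Much less is known about the problem of \emph{strong asymptotics}, which goes back to Kolmogorov and Tikhomirov \cite{KT}: can the order estimate be replaced by an asymptotic equality, in the way Weyl's law does this for eigenvalues? In this article we give a positive answer for Sobolev and H\"older classes and for diagonal operators.

For a bounded subset $K$ of a real Banach space $F$ with closed unit ball $B_F$, the entropy numbers are
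\[
\eps_n(K):=\inf\Bigl\{\eps>0:\ K\subseteq\bigcup_{i=1}^n (y_i+\eps B_F)\text{ for some }y_1,\dots,y_n\in F\Bigr\}.
\]
For an operator $T:E\to F$ we put $\eps_n(T):=\eps_n(TB_E)$. We write $x_n\sim y_n$ if $x_n/y_n\to1$, and $x_n\asymp y_n$ if this quotient is bounded away from $0$ and $\infty$. All logarithms are natural.

Let $\Omega\subseteq\R^d$ be a bounded Lipschitz domain with volume $|\Omega|$. Let $s>0$, put $m:=\lceil s\rceil-1$, and let $\cP$ be the space of polynomials of degree at most $m$. We fix arbitrary norms $|\cdot|$ on $\R^d$ and on the spaces of derivative tensors. On $W_p^s(\Omega)$ we consider the seminorm
\[
|f|_\Omega:=\bigl\||\nabla^sf|\bigr\|_{L_p(\Omega)}\quad(s\in\N),\qquad
|f|_\Omega:=\biggl(\int_\Omega\int_\Omega\frac{|\nabla^mf(x)-\nabla^mf(y)|^p}{|x-y|^{d+(s-m)p}}\,dx\,dy\biggr)^{1/p}\quad(s\notin\N).
\]
For $p=\infty$ the second expression is to be read as the H\"older seminorm. Since $|\cdot|_\Omega$ vanishes on $\cP$, the set $\{f:|f|_\Omega\le1\}$ has to be normalized. We call $K\subseteq W_p^s(\Omega)$ a \emph{normalized class} if $K$ is bounded in $L_q(\Omega)$ and $K+\cP=\{f:|f|_\Omega\le1\}$. One example is the unit ball of Sobolev's norm $(\|\Pi f\|^p+|f|_\Omega^p)^{1/p}$, where $\Pi$ is a bounded projection onto $\cP$. Another is $\{f:|f|_\Omega\le1,\ \|f\|_{L_p}\le C\}$ for sufficiently large $C$.

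\begin{thm}[Function Classes]\label{thm:sob}
Let $1\le p,q\le\infty$ and $s>d(1/p-1/q)_+$. Then there is a constant $0<\kappa<\infty$, depending only on $d,s,p,q$ and the norms $|\cdot|$, such that for every bounded Lipschitz domain $\Omega\subseteq\R^d$ and every normalized class $K$ the entropy numbers in $L_q(\Omega)$ satisfy
\begin{equation}\label{eq:weyl}
\lim_{n\to\infty}(\log n)^{s/d}\,\eps_n(K)=\kappa\,|\Omega|^{s/d-1/p+1/q}.
\end{equation}
If, in addition, $s\notin\N$, or if $p=2$ and the tensor norm is Euclidean, then \eqref{eq:weyl} also holds, with the same $\kappa$, for the unit ball $K$ of every norm on $W_p^s(\Omega)$ that satisfies $|f|_\Omega\le\|f\|\le|f|_\Omega+C\|f\|_{W_p^m(\Omega)}$ for some $C$.
\end{thm}

The condition on $s$ is exactly the condition for compactness. The proof characterizes $\kappa$ by Shannon's rate distortion function of the least favorable random element of the class, see \eqref{eq:kappa} below. It does not give a closed formula for $\kappa$. Moreover, for integer $s$ outside the Euclidean case $p=2$ we make no claim about norms containing lower order terms.

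For diagonal operators $D_\sigma:\ell_p\to\ell_q$, $(x_k)\mapsto(\sigma_kx_k)$, the limit can be identified. For $u\ge0$ put $\psi_p(u):=u^p/p$ if $p<\infty$. Put $\psi_\infty(u):=0$ for $u\le1$ and $\psi_\infty(u):=\infty$ for $u>1$. With $I(X;Y)$ denoting the mutual information, we define
\begin{equation}\label{eq:phi}
\varphi(t):=\sup_X\,\inf_Y\Bigl(I(X;Y)+\E\,\psi_q(|tX-Y|)-\E\,\psi_p(|X|)\Bigr),\qquad t>0.
\end{equation}
Here $X$ and $Y$ are real random variables with finitely many values and $\E\psi_p(|X|)<\infty$. The supremum is over the law of $X$, and the infimum is over the conditional law of $Y$ given $X$.

\begin{thm}[Diagonal Operators]\label{thm:diag}
Let $1\le p,q\le\infty$, $b>(1/q-1/p)_+$, and $\alpha:=b+1/p-1/q$. Let $\sigma$ be positive, non-increasing, and regularly varying of index $-b$. Then
\[
A:=\int_0^\infty\varphi(u^{-b})\,du
\]
is positive and finite, and the operator $D_\sigma:\ell_p\to\ell_q$ satisfies
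\[
\eps_n(D_\sigma)\sim\alpha^\alpha\Bigl(\frac Ab\Bigr)^b\,\sigma_{\lfloor\log n\rfloor}\,(\log n)^{1/q-1/p}.
\]
\end{thm}

Table~\ref{tab} lists cases in which $\varphi$ is explicit, see Lemma~\ref{lem:values}. For instance, the diagonal $\sigma_k=1/k$ gives $\eps_n(D_\sigma)\sim(\log n)^{-1}$ on $\ell_1$, and $\eps_n(D_\sigma)\sim\frac{\pi^2}{2}(\log n)^{-2}$ from $\ell_1$ to $\ell_\infty$.

\begin{table}[t]\centering
\renewcommand{\arraystretch}{1.4}
\begin{tabular}{c|c|c}
$(p,q)$ & $\varphi(t)$ & $A$\\ \hline\hline
$(2,2)$ & $\log_+t$ & $b$\\
$(\infty,\infty)$ & $\log\lceil t\rceil$ & $\sum_{j\ge1}j^{-1/b}\log(1+1/j)$\\ \hline
$(1,1)$ & $\log_+t$ & $b$\\
$(1,\infty)$ & $\log\coth(1/t)$ & $(2^{1-1/b}-2^{-2/b})\,\Gamma(1+1/b)\,\zeta(1+1/b)$\\
$(p,\infty)$, $p<\infty$ & $\log\max_{u}\sum_{j\in\Z}e^{-\psi_p(|2j+u|/t)}$ & $\int_0^\infty\varphi(u^{-b})\,du$
\end{tabular}
\caption{Explicit cases of Theorem~\ref{thm:diag}. The first two rows recover known constants. To our knowledge the other three are new.}\label{tab}
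\end{table}

We next compare these results with the literature. The order $(\log n)^{-s/d}$ in Theorem~\ref{thm:sob} is due to Kolmogorov and Tikhomirov \cite{KT} for $p=q=\infty$ and to Birman and Solomyak \cite{BS} for Sobolev classes, see also \cite{ET,Tr}. As far as we know, asymptotic equalities for such classes have been obtained in two situations. The first is the Lipschitz class on an interval in the uniform norm, for which $\kappa=\log2$ by \cite{KT}. The second is $p=q=2$, where the class is an ellipsoid in a Hilbert space, see \cite{Do,LP,AB} and, for general ellipsoids, \cite{DPP}. Donoho \cite{Do} discusses the lack of further examples. For $p=q=\infty$ and a cube, the mere existence of the limit can be obtained by plain subadditivity. This argument breaks down for $p<q$, because a function may then concentrate its seminorm on a few subcubes, and the bits have to be distributed adaptively.

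For diagonal operators, the order in Theorem~\ref{thm:diag} is due to Carl \cite{Ca} for powers and to K\"uhn \cite{Ku} in general. Fischer \cite{Fi} extended the order estimates to further sequences. The closest work to ours is that of Allard and B\"olcskei \cite{AB}, who study the leading constant for polynomially decaying $\sigma$. They bound it from both sides for general $p$ and $q$, and they determine it for $p=q=2$ and $p=q=\infty$. Theorem~\ref{thm:diag} determines it for all $p$ and $q$.

One step of our proofs resembles the device on which Fischer's bounds \cite{Fi} rest: the operator is split once, and its finite-dimensional part is estimated by a plain volume argument. In \cite{Fi} this part carries the entropy, and the remainder is discarded because its norm is small. A volume argument loses a constant factor in each dimension, which is harmless for the order but changes the limit. We therefore split at a dimension that is small compared with the entropy, so that the loss is of lower order. The remainder is then governed by a direct sum of many copies of one fixed operator, and the entropy of such a sum can be computed exactly.

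This last step relies on ideas from information theory: the type covering lemma \cite{Be,CK} and the rate distortion function of a class of sources \cite{Sa}. Donoho \cite{Do} used least favorable sources to compute the entropy of ellipsoids, and a similar reduction to a scalar problem is known for minimax risks \cite{DJ}. Scaling arguments for the existence of a constant are familiar from quantization \cite{GL,DS}. What allows us to pass from sources back to covering numbers, also for $p<q$, are the strict inequalities in Lemma~\ref{lem:alloc}.

\section{Proofs}

We begin with some notation. The metric entropy $H(K,\eps)$ is the logarithm of the smallest number of closed balls of radius $\eps$ that cover $K$, and $H(T,\eps):=H(TB_E,\eps)$. It does not increase if $T$ is composed with operators of norm at most one, and
\begin{equation}\label{eq:add}
H(K_1+K_2,\eps_1+\eps_2)\le H(K_1,\eps_1)+H(K_2,\eps_2).
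\end{equation}
Throughout, we fix $1\le p,q\le\infty$ and $\alpha>0$ such that $\gamma:=\alpha+1/q-1/p>0$. We define $\rho$ and $\theta$ by
\begin{equation}\label{eq:exp}
1/\rho:=\alpha+1/q=\gamma+1/p,\qquad\theta:=\rho/q.\qquad\text{Then }\rho<p,\quad \rho<q,\quad1-\theta=\alpha\rho.
\end{equation}
For sets and operators we put
\[
\oh(K):=\limsup_{\eps\to0}\eps^{1/\alpha}H(K,\eps),\qquad\uh(K):=\liminf_{\eps\to0}\eps^{1/\alpha}H(K,\eps).
\]
Both quantities are homogeneous of degree $1/\alpha$. If they have the common value $c$, then $(\log n)^\alpha\eps_n(K)\to c^\alpha$. Direct sums of operators always act from the $\ell_p$-sum of the domains to the $\ell_q$-sum of the target spaces, and $T^N$ is the direct sum of $N$ copies of $T$.

The first lemma is the splitting step.

\begin{lem}[Splitting]\label{lem:split}
Let $K\subseteq F$ be relatively compact, let $V\subseteq F$ be a subspace of dimension $k$, and let $\pi:F\to F/V$ be the quotient map. Then, for all $\eps,\eps_0,\delta>0$,
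\[
H(K,\eps+\delta)\le H(\pi K,\eps)+H(K,\eps_0)+k\log\Bigl(1+\frac{4(\eps+\eps_0)}\delta\Bigr).
\]
In particular, $\oh(K)=\oh(\pi K)$ and $\uh(K)=\uh(\pi K)$.
\end{lem}

\begin{proof}
Lift a minimal $\eps$-net of $\pi K$ to $F$ and choose a minimal $\eps_0$-net of $K$. For $x\in K$ there are points $y$ and $y_0$ of these two nets and a $v\in V$ with $\|x-y-v\|\le\eps$ and $\|x-y_0\|\le\eps_0$. Hence $\|v-(y_0-y)\|\le\eps+\eps_0$. For fixed $(y,y_0)$, all such $v$ thus lie in one ball of $V$ of radius $r:=2(\eps+\eps_0)$. By comparing volumes, a maximal $\delta$-separated subset of this ball has at most $(1+2r/\delta)^k$ points. This proves the inequality. For the last assertion take $\eps_0=1$ and $\delta=\eta\eps$, and let first $\eps\to0$ and then $\eta\to0$.
\end{proof}

All random elements in this article take finitely many values. The Shannon entropy is denoted by $\Ent$. We use the following facts from \cite[Chapters 2 and 10]{CT}. Suppose that $X$ has law $\mu$ and that $Y$ has conditional law $W(x,\cdot)$ given $X=x$. Then $I(X;Y)$ is convex in $W$, and for every probability vector $\nu$
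\begin{equation}\label{eq:info}
I(X;Y)\le\sum_{x,y}\mu(x)W(x,y)\log\frac{W(x,y)}{\nu(y)},\qquad I(X;Y)\le\Ent(Y)\le\E\log\frac1{\nu(Y)}.
\end{equation}
The first inequality is an equality if $\nu$ is the law of $Y$. For vectors, $I(X;Y)\ge\sum_iI(X_i;Y_i)$ if the $X_i$ are independent. The reverse inequality holds if the $Y_i$ are conditionally independent given $X$ and the conditional law of $Y_i$ depends only on $X_i$.

For $T:E\to F$ and a random element $X$ of $E$ we define
\[
R(T,X,\eps):=\inf\bigl\{I(X;Y):\|TX-Y\|_{L_q(F)}\le\eps\bigr\},\qquad
\cR(T,\eps):=\sup\bigl\{R(T,X,\eps):\|X\|_{L_p(E)}\le1\bigr\}.
\]

\subsection{Entropy Bounds for Direct Sums}

The next lemma extends the type covering lemma \cite{Be,CK} to compact operators and $\ell_p$-constraints.

\begin{lem}[Direct Powers]\label{lem:power}
Let $\oh(T)<\infty$ and $0<\eps<\eps'$. Then
\[
\limsup_{N\to\infty}\frac{H(T^N,\eps'N^{1/q-1/p})}N\le\cR(T,\eps),\qquad
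\liminf_{N\to\infty}\frac{H(T^N,\eps N^{1/q-1/p})}N\ge\cR(T,\eps').
\]
\end{lem}

\begin{proof}
We equip $E^N$ and $F^N$ with the averaged norms $(\frac1N\sum_i\|x_i\|^p)^{1/p}$ and $(\frac1N\sum_i\|y_i\|^q)^{1/q}$. This absorbs the factor $N^{1/q-1/p}$. For the upper bound we may assume $\cR:=\cR(T,\eps)<\infty$. Fix $\eta>0$ and $M\in\N$, and let $\|x\|\le1$. We treat the coordinates with $\|x_i\|>M$ and those with $\|x_i\|\le M$ separately.

\emph{Large coordinates.} If $p=\infty$ we take $M=1$, and there are none. Let $p<\infty$. Put $a_i:=\lceil\|x_i\|\rceil$ if $\|x_i\|>M$, and $a_i:=0$ otherwise. Then $\frac1N\sum_ia_i^\rho\le\tau:=2^\rho M^{\rho-p}$, and $\tau\to0$ as $M\to\infty$. For every $\lambda>0$, the number of sequences in $\N_0^N$ with this property is at most
\[
e^{\lambda\tau N}\Bigl(\sum_{a\ge0}e^{-\lambda a^\rho}\Bigr)^N.
\]
We take $\lambda=\tau^{-1/2}$. Since $H(T,\delta)\le C\delta^{-1/\alpha}$ for all $\delta>0$, the set $aTB_E$ has an $\eta a^\theta$-net with at most $\exp(C\eta^{-1/\alpha}a^\rho)$ points, by \eqref{eq:exp}. We approximate each large $Tx_i$ from the net with $a=a_i$. The resulting error in $F^N$ is at most $\eta\tau^{1/q}$. Hence we can fix $M$ such that the contribution of the large coordinates is approximated within $\eta$ from a set of at most $e^{\eta N}$ points.

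\emph{Small coordinates.} There is a finite set $\cA\subseteq MB_E$, containing $0$, such that for each $x_i\in MB_E$ some $z_i\in\cA$ satisfies $\|z_i\|\le\|x_i\|$ and $\|Tx_i-Tz_i\|\le\eta$. To obtain it, shrink $x_i$ radially until its norm is a multiple of a small number $\delta$, and use the compactness of $T$ on each of the finitely many balls $j\delta B_E$. Putting $z_i:=0$ on the large coordinates, we are left with covering the points $T^Nz$ with $z\in\cA^N$ and $\|z\|\le1$. The empirical law of such a $z$ belongs to the compact set $\mathcal M$ of laws on $\cA$ with $\|X\|_{L_p(E)}\le1$.

Let $\mu\in\mathcal M$. By \eqref{eq:info} there are a finite set $\mathcal B\subseteq F$, a stochastic matrix $W$ from $\cA$ to $\mathcal B$, and a strictly positive probability vector $\nu$ on $\mathcal B$ such that
\[
\sum_{z,y}\mu(z)W(z,y)\log\frac{W(z,y)}{\nu(y)}<\cR+\eta\qquad\text{and}\qquad\|TX-Y\|_{L_q(F)}<\eps+\eta.
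\]
Here we put $W(z,Tz):=1$ if $\mu(z)=0$. Then both inequalities persist, with the same $W$ and $\nu$, in a neighborhood of $\mu$, also for $q=\infty$. Finitely many of these neighborhoods cover $\mathcal M$, and we consider one of them.

Let the empirical law of $z\in\cA^N$ lie in this neighborhood, and let $Y_i$ be independent with laws $W(z_i,\cdot)$. By Chebyshev's inequality, for all $N$ beyond a bound independent of $z$, with probability at least $1/2$
\[
\prod_iW(z_i,Y_i)\le e^{N(\cR+2\eta)}\prod_i\nu(Y_i)\qquad\text{and}\qquad\|T^Nz-Y\|\le\eps+2\eta.
\]
Consequently, the ball of radius $\eps+2\eta$ around $T^Nz$ has $\nu^{\otimes N}$-measure at least $\frac12e^{-N(\cR+2\eta)}$. A sample of $\lceil2e^{N(\cR+2\eta)}(1+N\log|\cA|)\rceil$ independent points from $\nu^{\otimes N}$ misses this ball with probability less than $|\cA|^{-N}$. Hence some sample meets all these balls. Altogether we get a covering with radius $\eps+4\eta$ and $\exp(N(\cR+3\eta)+o(N))$ centers. This proves the upper bound.

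\emph{Lower bound.} Let $X_1,\dots,X_N$ be independent copies of a random element with $L_p$-norm at most $1$ and values in a finite set $\cA$, and put $\mathbf X:=(X_i)$. The event $G:=\{\|\mathbf X\|\le\eps'/\eps\}$ has probability tending to $1$. Let $H_N$ be the entropy in the assertion. On $G$ we choose $\mathbf Y$ with $\|T^N\mathbf X-\mathbf Y\|\le\eps'$ from a fixed set of $e^{H_N}$ points. Outside $G$ we put $\mathbf Y:=T^N\mathbf X$. Let $\iota$ be uniform on $\{1,\dots,N\}$ and independent of $\mathbf X$. Then $\|TX_\iota-Y_\iota\|_{L_q(F)}\le\eps'$, and
\[
\log2+H_N+\PP(G^c)N\log|\cA|\ge\Ent(\mathbf Y)\ge\sum_iI(X_i;Y_i)\ge N\,I(X_\iota;Y_\iota)\ge N\,R(T,X_1,\eps').
\]
Dividing by $N$ gives the assertion.
\end{proof}

The following lemma distributes the error between components of different size. Its strict inequalities say that a gain along a single sequence of radii survives this distribution.

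\begin{lem}[Allocation]\label{lem:alloc}
Let $c,v_1,v_2>0$.
\begin{enumerate}
\item[(i)] If $\oh(T)\le c$, then $\limsup_{\eps\to0}\eps^{1/\alpha}\cR(T,\eps)\le c$. If, in addition, $\uh(T)<c$, then $\liminf_{\eps\to0}\eps^{1/\alpha}\cR(T,\eps)<c$.
\item[(ii)] If $\oh(T_i)\le cv_i^{\gamma/\alpha}$ for $i=1,2$, then $\oh(T_1\oplus T_2)\le c(v_1+v_2)^{\gamma/\alpha}$. If, in addition, $\uh(T_1)<cv_1^{\gamma/\alpha}$, then $\uh(T_1\oplus T_2)<c(v_1+v_2)^{\gamma/\alpha}$.
\end{enumerate}
\end{lem}

\begin{proof}
By homogeneity we may assume $c=1$ and $v_1+v_2=1$. We first collect three estimates. Let $S$ be an operator with $\oh(S)\le1$. By \eqref{eq:exp}, for each $\eta>0$ there is a $C_\eta$ with
\begin{equation}\label{eq:a}
H(S,\eps a^{\theta-1})\le(1+\eta)\eps^{-1/\alpha}a^\rho+C_\eta\qquad\text{for all }a,\eps>0.
\end{equation}
If $\uh(S)<1$, then there are $0<\delta<1$ and $\eps_j\to0$ with
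\begin{equation}\label{eq:b}
H(S,\eps_ja^{\theta-1})\le(1-\delta)\eps_j^{-1/\alpha}a^\rho\qquad\text{whenever }|a-1|\le\delta.
\end{equation}
Indeed, choose $\beta<1$ and $r_j\to0$ with $H(S,r_j)\le\beta r_j^{-1/\alpha}$, and put $\eps_j:=(1+\delta)^{1-\theta}r_j$. By monotonicity, the left hand side of \eqref{eq:b} is at most $\beta(1+\delta)^\rho\eps_j^{-1/\alpha}$. This suffices for small $\delta$.

Finally, for given $\delta,w\in(0,1)$ there is a $\delta'>0$ such that every random variable $a\ge0$ with $\|a\|_{L_p}\le1+\delta'$ and every event $G$ with $\PP(G)\ge w$ satisfy
\begin{equation}\label{eq:c}
\E\Bigl[a^\rho\bigl(1-\delta\,\one_G\one_{\{|a-1|\le\delta\}}\bigr)\Bigr]\le1-\delta'.
\end{equation}
To see this we may assume $p<\infty$, since $p=\infty$ can be replaced by any finite exponent larger than $\rho$. The function $g(a):=1+\frac\rho p(a^p-1)-a^\rho$ is non-negative on $[0,\infty)$, vanishes only at $a=1$, and tends to infinity. Hence $g(a)+\delta a^\rho\one_{\{|a-1|\le\delta\}}\ge\delta''$ for all $a\ge0$ and some $\delta''>0$. The left hand side of \eqref{eq:c} is therefore at most $1+\frac\rho p((1+\delta')^p-1)-\delta''w$, which gives \eqref{eq:c} for small $\delta'$.

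(i) Let $\|X\|_{L_p(E)}\le1$, and let $a$ be the smallest positive multiple of $\eta$ with $\|X\|\le a$. Then $\|a\|_{L_p}\le1+\eta$, and \eqref{eq:info} with $\nu(k\eta)=2^{-k}$ gives $\Ent(a)\le1+1/\eta$. Let $Y$ be a point nearest to $TX$ in a fixed minimal $\eps a^\theta$-net of $aTB_E$. Since $\theta q=\rho<p$, or $\theta=0$ if $q=\infty$, we have $\|TX-Y\|_{L_q(F)}\le(1+\eta)\eps$. Moreover,
\[
I(X;Y)\le\Ent(a)+\E\,H(T,\eps a^{\theta-1}).
\]
By \eqref{eq:a} this yields $\cR(T,(1+\eta)\eps)\le(1+\eta)^{1+\rho}\eps^{-1/\alpha}+C_\eta'$, and the first assertion follows. If $\uh(T)<1$, we take $\eps=\eps_j$ and $\eta\le\delta'$. We use \eqref{eq:b} where it applies and \eqref{eq:a} elsewhere. By \eqref{eq:c} with the sure event, the factor $(1+\eta)^{1+\rho}$ improves to
\begin{equation}\label{eq:gain}
1-\delta'+\eta(1+\eta)^\rho.
\end{equation}
Since $\delta'$ does not depend on $\eta$, the second assertion follows.

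(ii) Write $T_i=v_i^\gamma S_i$, so that $\oh(S_i)\le1$. For $(x_1,x_2)$ in the unit ball, let $a_i$ be the smallest positive multiple of $\eta$ with $\|x_i\|\le v_i^{1/p}a_i$. For fixed $\eta$ only finitely many pairs $(a_1,a_2)$ occur. We regard such a pair as a random variable $a$ on $\{1,2\}$ with probabilities $v_1,v_2$. Again $\|a\|_{L_p}\le1+\eta$. The point $T_ix_i$ lies in the image of the unit ball under $v_i^{\alpha+1/q}a_iS_i$, and we cover this image with radius $\eps v_i^{1/q}a_i^\theta$. The total error is at most $\eps\|a^\theta\|_{L_q}\le(1+\eta)\eps$. Hence
\[
H(T_1\oplus T_2,(1+\eta)\eps)\le C_\eta'+\max_{a}\sum_{i=1}^2H\bigl(S_i,\eps v_i^{-\alpha}a_i^{\theta-1}\bigr).
\]
By \eqref{eq:a}, the sum is at most $(1+\eta)\eps^{-1/\alpha}\sum_iv_ia_i^\rho+2C_\eta\le(1+\eta)^{1+\rho}\eps^{-1/\alpha}+2C_\eta$. This proves the first assertion. If $\uh(S_1)<1$, we take $\eps=v_1^\alpha\eps_j$ and use \eqref{eq:b} for $S_1$. Then \eqref{eq:c} with $G=\{1\}$ gives the factor \eqref{eq:gain} once more.
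\end{proof}

\subsection{Function Classes}

In this subsection $\alpha:=s/d$. We use the following classical facts about bounded Lipschitz domains, see \cite[Chapter VI]{St}, \cite[Section 1.11]{Tr}, and \cite{BS,ET}:
\begin{itemize}
\item there is a bounded linear extension operator $\cE:W_p^s(\Omega)\to W_p^s(\R^d)$;
\item the embedding of $W_p^s(\Omega)$ into $W_p^m(\Omega)$ is compact, and hence $|\cdot|_\Omega$ is an equivalent norm on the space $E_\Omega$ of all $f\in W_p^s(\Omega)$ that are orthogonal to $\cP$;
\item the embedding of $W_p^s(\Omega)$ into $L_q(\Omega)$ satisfies $\eps_n\asymp(\log n)^{-s/d}$ for $n\ge2$.
\end{itemize}
We equip $E_\Omega$ with the norm $|\cdot|_\Omega$. Let $J_\Omega:E_\Omega\to L_q(\Omega)$ be the embedding, and let $T_\Omega:E_\Omega\to L_q(\Omega)/\cP$ be its composition with the quotient map. By Lemma~\ref{lem:split}, the operators $J_\Omega$ and $T_\Omega$ and all normalized classes have the same $\oh$ and the same $\uh$. By the third fact these values are positive and finite.

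We need two elementary properties of $T_\Omega$. First, let $T$ be the operator belonging to the unit cube. By a change of variables, for every axis-parallel cube $Q$
\begin{equation}\label{eq:scale}
T_Q\text{ coincides with }|Q|^\gamma\,T\text{ up to isometries.}
\end{equation}
Second, let $\Omega_1,\dots,\Omega_N$ be disjoint Lipschitz domains that cover $\Omega$ up to a null set. Let $V\subseteq L_q(\Omega)$ consist of the functions that agree on each $\Omega_i$ with an element of $\cP$. Then $L_q(\Omega)/V$ is the $\ell_q$-sum of the spaces $L_q(\Omega_i)/\cP$, and the $\ell_p$-norm of $(|f|_{\Omega_i})_i$ is at most $|f|_\Omega$. With the quotient map $\pi_V$ we obtain
\begin{equation}\label{eq:part}
H(\pi_VJ_\Omega,\eps)\le H(T_{\Omega_1}\oplus\dots\oplus T_{\Omega_N},\eps).
\end{equation}

\begin{lem}[Cubes]\label{lem:cube}
The operator $T$ of the unit cube satisfies $\uh(T)=\oh(T)=\lim_{\eps\to0}\eps^{1/\alpha}\cR(T,\eps)$.
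\end{lem}

\begin{proof}
Let $J$ be the embedding for the unit cube, $c:=\oh(J)=\oh(T)$, and $\eps,\eta\in(0,1)$. Divide the cube into $N=k^d$ congruent subcubes. By \eqref{eq:scale} and \eqref{eq:part},
\[
H\bigl(\pi_VJ,(1+\eta)\eps N^{-\alpha}\bigr)\le H\bigl(N^{-\gamma}T^N,(1+\eta)\eps N^{-\alpha}\bigr)=H\bigl(T^N,(1+\eta)\eps N^{1/q-1/p}\bigr).
\]
We apply Lemma~\ref{lem:split} with $\eps_0=N^{-\alpha}$ and $\delta=\eta\eps N^{-\alpha}$. Since $\dim V=N\dim\cP$, this gives
\[
H\bigl(J,(1+2\eta)\eps N^{-\alpha}\bigr)\le H\bigl(T^N,(1+\eta)\eps N^{1/q-1/p}\bigr)+H(J,N^{-\alpha})+N\dim\cP\,\log\Bigl(1+\frac{12}{\eta\eps}\Bigr).
\]
Now $H$ is monotone and $(k+1)/k\to1$. Hence $\limsup_kH(J,rN^{-\alpha})/N=cr^{-1/\alpha}$ for every $r>0$. Dividing by $N$ and using Lemma~\ref{lem:power} we find
\[
c\,\bigl((1+2\eta)\eps\bigr)^{-1/\alpha}\le\cR(T,\eps)+c+\dim\cP\,\log\Bigl(1+\frac{12}{\eta\eps}\Bigr).
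\]
Letting $\eps\to0$ and then $\eta\to0$ yields $\liminf_{\eps\to0}\eps^{1/\alpha}\cR(T,\eps)\ge c$. By Part~(i) of Lemma~\ref{lem:alloc}, this is impossible if $\uh(T)<c$. The same part shows that the upper limit is at most $c$.
\end{proof}

From now on $c:=\oh(T)$. The constant in Theorem~\ref{thm:sob} is
\begin{equation}\label{eq:kappa}
\kappa:=c^\alpha=\lim_{\eps\to0}\eps\,\cR(T,\eps)^{s/d}.
\end{equation}

\begin{lem}[Domains]\label{lem:domain}
Every bounded Lipschitz domain satisfies $\uh(T_\Omega)=\oh(T_\Omega)=c\,|\Omega|^{\gamma/\alpha}$.
\end{lem}

\begin{proof}
Consider a cubical grid of small mesh size. Let $G$ be the union of its closed cubes contained in $\Omega$, and let $G'$ be the union of those meeting $\partial\Omega$. Then
\[
J_\Omega f=\one_Gf+\one_{\Omega\setminus G}\one_{G'}\cE f.
\]
Modulo piecewise polynomials, $f\mapsto\one_Gf$ factors through the direct sum of the operators $T_Q$, $Q\subseteq G$, and the other factors have norm at most one. By Lemma~\ref{lem:split}, \eqref{eq:scale}, and repeated use of Part~(ii) of Lemma~\ref{lem:alloc}, this operator has $\oh\le c|G|^{\gamma/\alpha}$. In the same way the second summand has $\oh\le C|G'|^{\gamma/\alpha}$, where $C$ involves the norm of $\cE$ but not the grid. By \eqref{eq:add}, for all $0<\eta<1$,
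\[
\oh(J_\Omega)\le(1-\eta)^{-1/\alpha}c\,|\Omega|^{\gamma/\alpha}+\eta^{-1/\alpha}C\,|G'|^{\gamma/\alpha}.
\]
Since $|G'|\to0$ with the mesh size, we get $\oh(T_\Omega)\le c|\Omega|^{\gamma/\alpha}$.

For the lower bound choose an open cube $Q\supseteq\overline\Omega$. The set $Q\setminus\overline\Omega$ has finitely many components, and these are Lipschitz domains. Let $S$ be the direct sum of their operators. By the upper bound just proved and Lemma~\ref{lem:alloc}, we have $\oh(S)\le c\,|Q\setminus\Omega|^{\gamma/\alpha}$. Suppose that $\uh(T_\Omega)<c|\Omega|^{\gamma/\alpha}$. Then Lemma~\ref{lem:split}, \eqref{eq:part}, and the strict inequality in Part~(ii) of Lemma~\ref{lem:alloc} give
\[
\uh(T_Q)\le\uh(T_\Omega\oplus S)<c\,|Q|^{\gamma/\alpha}.
\]
This contradicts Lemma~\ref{lem:cube} and \eqref{eq:scale}.
\end{proof}

The next lemma removes lower order terms from the norm.

\begin{lem}\label{lem:lower}
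Let $s\notin\N$, or let $p=2$ and the tensor norm be Euclidean. For every $\eta>0$ there is a linear map $L:E_\Omega\to W_p^s(\Omega)$ with $\oh(L:E_\Omega\to L_q(\Omega))=0$ and
\[
|f-Lf|_\Omega\le(1+\eta)|f|_\Omega,\qquad\|f-Lf\|_{W_p^m(\Omega)}\le\eta|f|_\Omega\qquad(f\in E_\Omega).
\]
\end{lem}

\begin{proof}
In the second case $E_\Omega$ is a Hilbert space that is compactly embedded into $W_2^m(\Omega)$. Hence a suitable orthogonal projection of finite rank has the required properties.

Let $\vartheta:=s-m\in(0,1)$, and let $M_j$ be the convolution with a standard mollifier at scale $2^{-j}$. For $k\in\N$ put
\[
Lf:=\frac1k\sum_{j=k+1}^{2k}(M_j\cE f)|_\Omega.
\]
This operator is bounded into $W_p^{s+1}(\Omega)$, and hence $\oh(L)=0$. Moreover, $\|f-Lf\|_{W_p^m(\Omega)}\le C2^{-k\vartheta}|f|_\Omega$.

To estimate the seminorm, put $g:=\nabla^m\cE f$ and $\Delta_zg:=g(\cdot+z)-g$. The numbers $\omega_j:=2^{j\vartheta}\sup_{|z|\le2^{-j}}\|\Delta_zg\|_{L_p(\R^d)}$ satisfy $\|(\omega_j)\|_{\ell_p}\le C|f|_\Omega$. Furthermore,
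\[
\|g-M_jg\|_{L_p}\le C2^{-j\vartheta}\omega_j,\qquad\|\nabla M_jg\|_{L_p}\le C2^{j(1-\vartheta)}\omega_j.
\]
Write $\Delta_z(g-M_jg)=\one_{\{|z|<2^{-j}\}}\Delta_zg+e_j(\cdot,z)$. Thus $e_j=-\Delta_zM_jg$ if $|z|<2^{-j}$, and $e_j=\Delta_z(g-M_jg)$ otherwise. This gives
\[
|z|^{-\vartheta}\|e_j(\cdot,z)\|_{L_p}\le C\omega_j\min\bigl\{(2^j|z|)^{1-\vartheta},(2^j|z|)^{-\vartheta}\bigr\}.
\]
By Young's inequality for sequences, the sum of the right hand sides over $j$ has norm at most $C\|(\omega_j)\|_{\ell_p}$ in $L_p(|z|^{-d}dz)$. The average over $j$ of the indicators $\one_{\{|z|<2^{-j}\}}$ lies in $[0,1]$, and $g=\nabla^mf$ on $\Omega$. Hence $|f-Lf|_\Omega\le(1+C/k)|f|_\Omega$, and it remains to choose $k$ large.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sob}]
For normalized classes, \eqref{eq:weyl} follows from Lemma~\ref{lem:domain} and \eqref{eq:kappa}. Now let $K$ be the unit ball of a norm as in the second assertion. It is bounded in $W_p^s(\Omega)$ and contained in $\{f:|f|_\Omega\le1\}$. By Lemma~\ref{lem:split} we have $\oh(K)\le\oh(T_\Omega)$. On the other hand, Lemma~\ref{lem:lower} gives
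\[
B_{E_\Omega}\subseteq(1+\eta+C\eta)K+LB_{E_\Omega}.
\]
Together with \eqref{eq:add} and $\oh(L)=0$ this yields $\uh(J_\Omega)\le(1+2\eta+C\eta)^{1/\alpha}\uh(K)$. We let $\eta\to0$ and apply Lemma~\ref{lem:domain}.
\end{proof}

\subsection{Diagonal Operators}

In this subsection $\alpha$ is as in Theorem~\ref{thm:diag}, so that $\gamma=b$. For a diagonal operator $U:\ell_p^J\to\ell_q^J$ we define, in analogy to \eqref{eq:phi},
\[
\Lambda(U,X):=\inf_Y\bigl(I(X;Y)+\E\psi_q(\|UX-Y\|)\bigr),\qquad\Phi(U):=\sup_X\bigl(\Lambda(U,X)-\E\psi_p(\|X\|)\bigr).
\]
If $U$ has the entries $u_1,\dots,u_J>0$, then
\begin{equation}\label{eq:sum}
\Phi(U)=\varphi(u_1)+\dots+\varphi(u_J).
\end{equation}
Indeed, $\psi_p(\|x\|_{\ell_p})=\sum_j\psi_p(|x_j|)$, also for $p=\infty$, and the same holds for $q$. We get ``$\le$'' by generating each $Y_j$ from $X_j$ alone, and ``$\ge$'' by taking independent $X_j$. Formula \eqref{eq:sum} is the exact counterpart of the product over the diagonal in the volume bound of \cite[Lemma 2.2]{Fi}.

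\begin{lem}\label{lem:lagr}
Let $v>0$ and assume that $\Phi(tU)\le\gamma v\,t^{1/\gamma}$ for all $t>0$.
\begin{enumerate}
\item[(i)] For all $\eps>0$ we have $\cR(U,\eps)\le\alpha(v^\gamma/\eps)^{1/\alpha}$.
\item[(ii)] There are $C,\eta_0>0$, depending only on $p$ and $\gamma$, with the following property. If $0<\eta<\eta_0$ and $\Phi(U)>(1-\eta^2)\gamma v$, then $\cR\bigl(U,v^{1/q-1/p}/(1+C\eta)\bigr)\ge(\alpha-C\eta)v$.
\end{enumerate}
\end{lem}

\begin{proof}
For $\lambda,\xi>0$, the definition of $\Phi(\lambda U/\xi)$ applied to $\xi X$ gives
\begin{equation}\label{eq:mult}
\Lambda(\lambda U,X)\le\gamma v(\lambda/\xi)^{1/\gamma}+\E\psi_p(\xi\|X\|).
\end{equation}

(i) The statement is invariant under $(U,\eps,v)\mapsto(tU,t\eps,t^{1/\gamma}v)$. We may therefore assume $\eps=v^{1/q-1/p}$. We then have to show that $R(U,X,v^{1/q})\le\alpha v$ whenever $\|X\|_{L_p}\le v^{1/p}$. With $\xi=\lambda^{\rho/p}$, \eqref{eq:mult} and \eqref{eq:exp} give
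\[
\Lambda(\lambda U,X)\le v\lambda^\rho/\rho.
\]
For $q=\infty$ this is the claim if we take $\lambda=1$. For $q<\infty$ the function $D\mapsto R(U,X,D^{1/q})$ is finite, convex, and non-increasing on $[0,\infty)$. It has a supporting line at $D=v$, whose slope we write as $-\lambda^q/q$ with $\lambda\ge0$. If $\lambda=0$, then $R(U,X,v^{1/q})=0$, since $Y=0$ has $I(X;Y)=0$. Otherwise
\[
R(U,X,v^{1/q})\le\Lambda(\lambda U,X)-v\lambda^q/q\le v\,(\lambda^\rho/\rho-\lambda^q/q)\le v\,(1/\rho-1/q)=\alpha v.
\]

(ii) Choose $X$ with $\Lambda(U,X)-\E\psi_p(\|X\|)>(1-\eta^2)\gamma v$. For $p<\infty$ put $a:=\E\|X\|^p/v$. Then \eqref{eq:mult} with $\lambda=1$ yields
\[
(1-\eta^2)\gamma<\gamma\xi^{-1/\gamma}+a(\xi^p-1)/p.
\]
Taking $\xi=1\pm\eta$ we find $\pm\eta(a-1)\ge-O(\eta^2)(1+a)$, and hence $a=1+O(\eta)$. Consequently,
\[
\|X\|_{L_p}\le(1+C\eta)v^{1/p}\qquad\text{and}\qquad\Lambda(U,X)\ge(\gamma+1/p-C\eta)v.
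\]
For $p=\infty$ these two inequalities are immediate. Finally, $\Lambda(U,X)\le R(U,X,v^{1/q})+v/q$ and $\gamma+1/p-1/q=\alpha$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:diag}]
The sequence $r_N:=\sigma_NN^{1/q-1/p}$ is regularly varying of index $-\alpha$. K\"uhn \cite{Ku} proved that $\eps_{2^N}(D_\sigma)\asymp r_N$ if $\sigma$ is non-increasing, $\sigma_k\asymp\sigma_{2k}$, and $k^{b'}\sigma_k$ is almost decreasing for some $b'>(1/q-1/p)_+$. Our sequence satisfies these conditions by Potter's bounds \cite[Theorem 1.5.6]{BGT}. Hence the upper limit $\overline c$ and the lower limit $\underline c$ of $H(D_\sigma,r_N)/N$ are positive and finite. By regular variation and the monotonicity of $H$, for every $\eps>0$
\[
\limsup_{N\to\infty}\frac{H(D_\sigma,\eps r_N)}N=\overline c\,\eps^{-1/\alpha},\qquad\liminf_{N\to\infty}\frac{H(D_\sigma,\eps r_N)}N=\underline c\,\eps^{-1/\alpha}.
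\]
By Lemma~\ref{lem:finite}, $v:=A/b$ is finite. It suffices to show $\overline c\le\alpha v^{b/\alpha}\le\underline c$. This implies $A>0$ and $\eps_n(D_\sigma)\sim\alpha^\alpha v^b\,r_{\lfloor\log n\rfloor}$.

Let $U_J$ have the entries $j^{-b}$, $j=1,\dots,J$. Since $\varphi$ is non-negative and non-decreasing, \eqref{eq:sum} gives
\begin{equation}\label{eq:int}
\int_1^{J+1}\varphi(tu^{-b})\,du\le\Phi(tU_J)\le\int_0^\infty\varphi(tu^{-b})\,du=b\,v\,t^{1/b}.
\end{equation}

\emph{Upper bound.} Fix $\eps,\eta\in(0,1)$. Let $V$ be the span of the first $N$ unit vectors. Let $D'$ and $D''$ be the parts of $D_\sigma$ on the coordinates $N<k\le(J+1)N$ and $k>(J+1)N$, respectively.

Choose $(1/q-1/p)_+<b'<b$ and put $\alpha':=b'+1/p-1/q$. By Potter's bounds, $\sigma_k\le\tau_J\sigma_N(k/N)^{-b'}$ for $k>JN$ and large $N$, where $\tau_J\to0$ as $J\to\infty$. The order estimate for the diagonal $(k^{-b'})$ yields
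\[
H(D'',\eta\eps r_N)\le C\bigl(\tau_J/(\eta\eps)\bigr)^{1/\alpha'}N.
\]
We fix $J$ such that this is at most $N$. For $jN<k\le(j+1)N$ we have $\sigma_k\le\sigma_{jN}\sim\sigma_Nj^{-b}$. After a permutation of the coordinates, the diagonal of $D'$ is thus bounded by that of $(1+o(1))\sigma_NU_J^N$. Lemma~\ref{lem:power} and Part~(i) of Lemma~\ref{lem:lagr} give
\[
\limsup_{N\to\infty}\frac{H(D',(1+\eta)\eps r_N)}N\le\cR(U_J,\eps)\le\alpha(v^b/\eps)^{1/\alpha}.
\]
(If $v=0$, apply Lemma~\ref{lem:lagr} with arbitrarily small positive $v$.) We now use \eqref{eq:add} and Lemma~\ref{lem:split} with $\eps_0=r_N$ and $\delta=\eta\eps r_N$ to obtain
\[
\overline c\,\bigl((1+3\eta)\eps\bigr)^{-1/\alpha}\le\alpha(v^b/\eps)^{1/\alpha}+1+\overline c+\log\Bigl(1+\frac{16}{\eta\eps}\Bigr).
\]
Letting $\eps\to0$ and then $\eta\to0$ proves $\overline c\le\alpha v^{b/\alpha}$. In particular, $v>0$.

\emph{Lower bound.} For $(j-1)N<k\le jN$ we have $\sigma_k\ge\sigma_{jN}$. Hence the first $JN$ entries of $\sigma$ dominate the diagonal of $(1-o(1))\sigma_NU_J^N$. By Lemma~\ref{lem:power},
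\[
\underline c\ge\eps^{1/\alpha}\cR(U_J,\eps)\qquad\text{for all }\eps>0,\ J\in\N.
\]
Let $\eta>0$ be small and put $v_t:=vt^{1/b}$. By \eqref{eq:int} and the substitution $u\mapsto t^{1/b}u$, we can choose first $t$ and then $J$ so large that $\Phi(tU_J)>(1-\eta^2)bv_t$. We apply Part~(ii) of Lemma~\ref{lem:lagr} to $tU_J$ and $v_t$. Since $t^{-1}v_t^{1/q-1/p}=v^bv_t^{-\alpha}$, it gives
\[
\cR(U_J,\eps)\ge(\alpha-C\eta)v_t\qquad\text{for }\eps:=v^bv_t^{-\alpha}/(1+C\eta).
\]
Thus $\underline c\ge(\alpha-C\eta)(1+C\eta)^{-1/\alpha}v^{b/\alpha}$, and we let $\eta\to0$.
\end{proof}

\appendix
\section{Properties of the Function $\varphi$}

This appendix contains the facts about \eqref{eq:phi} that were used above, and it verifies Table~\ref{tab}.

\begin{lem}[Integrability]\label{lem:finite}
The function $\varphi$ is non-negative and non-decreasing. If $b>(1/q-1/p)_+$, then $\int_0^\infty\varphi(u^{-b})\,du<\infty$.
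\end{lem}

\begin{proof}
The choice $X=0$ gives $\varphi\ge0$, and rescaling $Y$ gives the monotonicity. Let $Y$ be $tX$ rounded towards zero to an integer. Then $|Y|\le t|X|$ and $|tX-Y|\le\min\{1,t|X|\}$. We use the second inequality of \eqref{eq:info} with $\nu(j)$ proportional to $e^{-|j|/t}$. Since $|X|\le1+\psi_p(|X|)$, this gives
\[
\varphi(t)\le2+\log(1+2t).
\]
Hence the integral converges at $u=0$, and it remains to consider small $t$.

For $p>q$, the choice $Y=0$ and Young's inequality give $\varphi(t)\le t^r/r$, where $1/r=1/q-1/p$. This suffices because $br>1$. For $p=q$ the same choice gives $\varphi(t)=0$ for $t\le1$. For $p<q$ and $t^p\le1/2$, the rounded variable satisfies $\psi_q(|tX-Y|)\le\frac12\psi_p(|X|)$. With $\nu(j)$ proportional to $\exp(-\frac12\psi_p(|j|/t))$ we get
\[
\varphi(t)\le\log\sum_{j\in\Z}\exp\bigl(-\tfrac12\psi_p(|j|/t)\bigr),
\]
which tends to zero faster than every power of $t$.
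\end{proof}

\begin{lem}[Explicit Values]\label{lem:values}
The formulas in Table~\ref{tab} hold.
\end{lem}

\begin{proof}
Let $\nu$ be a finitely supported probability measure and put $Z(x):=\int e^{-\psi_q(|tx-y|)}\,d\nu(y)$. Using $W(x,y):=\nu(y)e^{-\psi_q(|tx-y|)}/Z(x)$ in \eqref{eq:info} we obtain
\begin{equation}\label{eq:gibbs}
\inf_Y\bigl(I(X;Y)+\E\psi_q(|tX-Y|)\bigr)\le-\E\log Z(X).
\end{equation}
For $q<\infty$ this extends to all probability measures $\nu$ by weak approximation.

Let $p=q\in\{1,2\}$ and $t>1$, and let $G$ have a density proportional to $e^{-\psi_p(|x|)}$. Then $tG$ has the same law as $G+G'$ for some $G'$ independent of $G$. For $p=2$ the variable $G'$ is Gaussian. For $p=1$ its law is the mixture of the point mass at $0$, with weight $t^{-2}$, and the law of $tG$. This is the classical decomposition from rate distortion theory \cite{Be}, and it follows from
\[
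\frac{1+\xi^2}{1+t^2\xi^2}=t^{-2}+\frac{1-t^{-2}}{1+t^2\xi^2}.
\]
If $\nu$ is the law of $G'$, then $Z(x)=t^{-1}e^{-\psi_p(|x|)}$. Hence $\varphi\le\log_+$ and $A\le b$. Conversely, let $\sigma_k=k^{-b}$. Comparing volumes as in \cite[Lemma 2.3]{Fi} gives $H(D_\sigma,\eps)\ge\sum_k\log_+(\sigma_k/\eps)\sim b\,\eps^{-1/b}$. By Theorem~\ref{thm:diag} we get $A\ge b$. Since $\varphi$ is monotone and $\log_+$ is continuous, $\varphi=\log_+$.

Let $q=\infty$ and $g(w):=e^{-\psi_p(|w|/t)}$. Let $Z^*$ be the supremum of $\sum_{w\in S}g(w)$ over all finite sets $S\subseteq\R$ whose gaps are larger than $2$. We claim that $\varphi(t)=\log Z^*$. If $tX$ is distributed on such a set proportionally to $g$, then every $Y$ with $|tX-Y|\le1$ determines $X$. Thus $I(X;Y)=\Ent(X)=\log\sum_{w\in S}g(w)+\E\psi_p(|X|)$, which proves ``$\ge$''. Conversely, let $X$ be given. The incidence matrix between the values of $tX$ and the closed intervals of length $2$ is totally unimodular \cite[Chapter 19]{Sch}. By linear programming duality there is a finitely supported probability measure $\nu$ with $\nu([w-1,w+1])\ge g(w)/Z^*$ for all values $w$ of $tX$. Now \eqref{eq:gibbs} proves ``$\le$''.

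For $p=\infty$ we have $Z^*=\lceil t\rceil$, and the formula for $A$ follows by summation. For $p<\infty$, moving the points of $S$ towards the origin shows that $Z^*=\max_u\sum_{j\in\Z}g(2j+u)$. For $p=1$ this sum is convex and symmetric in $u\in[0,2]$, and hence $Z^*=\sum_je^{-2|j|/t}=\coth(1/t)$. Finally, termwise integration of
\[
\log\coth(u^b)=2\sum_{j\ge1\text{ odd}}j^{-1}e^{-2ju^b}
\]
gives the stated value of $A$.
\end{proof}

\end{document}
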